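\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aff}{Aff}

\title{Extending closed subspaces of continuous functions\\ with prescribed graph dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $1<s\le2$, and call a subspace of $C[0,1]$ admissible if all its nonzero elements have graphs of Hausdorff dimension $s$. Pellegrino and Raposo proved that every finite-dimensional admissible subspace lies in a complemented admissible copy of $c_0$. We remove finite-dimensionality: every closed admissible subspace $E$ extends to a closed admissible subspace $E\oplus c_0$, which is complemented if $E$ is. If $E$ contains no copy of $C[0,1]$, any separable Banach space can replace $c_0$. A finite-dimensional $E$ lies in a $(1+\eps)$-complemented, almost isometric, admissible copy of $C[0,1]$ itself. The same results hold when any combination of the Hausdorff, lower box and upper box dimensions is prescribed, except for two classes, where we show that infinite-dimensional $E$ require an extra hypothesis. In particular, we settle the lower box dimension case of a spaceability question of Liu, Zhang and Shi.
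\end{abstract}

\section{Introduction}

Let $C=C[0,1]$ be the space of real continuous functions with the supremum norm. For $f\in C$ and $Y\subset[0,1]$ put $G_f(Y)=\{(x,f(x)):x\in Y\}$ and $G_f=G_f([0,1])$. For $s,r,t\in(1,2]$ let
\[
H_s=\{f:\dimH G_f=s\},\quad
\underline B_r=\{f:\underline{\dim}_{\rm B}G_f=r\},\quad
\overline B_t=\{f:\overline{\dim}_{\rm B}G_f=t\}.
\]
A \emph{dimension class} is a nonempty set $\A$ which is one of these three sets, or an intersection of two or three of them. We say that $\A$ \emph{prescribes} the corresponding dimensions. The two classes $\underline B_2$ and $\overline B_2$ are called \emph{exceptional}. Since $\dimH\le\underline{\dim}_{\rm B}\le\overline{\dim}_{\rm B}$, every other class either prescribes some value less than $2$ or equals $H_2$. We regard $H_2$ as prescribing only the Hausdorff dimension.

Given $\A$, a linear subspace $E\subset C$ is \emph{admissible} if $E\setminus\{0\}\subset\A$. Following \cite{FPT}, $\A$ is \emph{$(\alpha,\beta)$-lineable} if admissible subspaces of Hamel dimension $\alpha$ exist and each of them lies in an admissible subspace of Hamel dimension $\beta$. It is \emph{$(\alpha,\beta)$-spaceable}, respectively \emph{$(\alpha,\beta)$-dense-lineable}, if the larger subspace can always be chosen closed, respectively dense. We write $\cc=|\R|$.

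\subsection*{Previous results}

Bonilla, Mu\~noz-Fern\'andez, Prado-Bassas and Seoane-Sep\'ulveda \cite{BMPS} proved that $H_s$ is spaceable, that is, it has a closed infinite-dimensional admissible subspace. They also proved that $H_s\cap\underline B_s\cap\overline B_s$ has a dense admissible subspace of dimension $\cc$. Liu, Zhang and Shi \cite[Question 5]{LZS} asked about the $(\alpha,\beta)$-lineability and spaceability of each of $H_s$, $\underline B_s$ and $\overline B_s$. The best results known to us are the following.

\begin{itemize}
\item Liu, Shi and Zhang \cite{LSZ} proved that $H_s$ is $(p,\cc)$-spaceable for $p=1,2$, and that $\overline B_t$ is $(\alpha,\cc)$-spaceable exactly when $\alpha$ is finite.
\item Liu and Shi \cite{LS} proved that $H_s\cap\underline B_r\cap\overline B_t$ is spaceable for $s<r<t$, and that $H_s\cap\overline B_t$, $s\le t$, is $(p,\cc)$-spaceable for $p=1,2$.
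\item Pellegrino and Raposo \cite{PR} proved that, for $\A=H_s$, every finite-dimensional admissible subspace lies in a complemented admissible subspace isomorphic to $c_0$, and also in a dense admissible subspace of dimension $\cc$. They note that their method does not apply to lower box dimension and so leaves \cite[Question 3.20]{LSZ} open.
\end{itemize}

All these extension theorems start from a finite-dimensional subspace. For infinite-dimensional ones the known result is negative \cite{FPRR,LSZ,PR}: the closure of an admissible subspace need not be admissible.

\subsection*{New results}

Our first theorem shows that, for the non-exceptional classes, this is the only obstruction to extension. We say that a closed subspace $N\subset C$ \emph{can be added to} $E$ if $E\cap N=\{0\}$ and $E\oplus N$ is closed and admissible. Unless stated otherwise, ``copy'' means isomorphic copy.

\begin{maintheorem}\label{thm:A}
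Let $\A$ be a dimension class and let $E$ be a closed admissible subspace, of finite or infinite dimension. If $\A$ is exceptional, assume that $E$ contains no copy of $\ell_1$.
\begin{enumerate}
\item[(a)] An isometric copy $N$ of $c_0$ can be added to $E$. If $E$ is complemented in $C$, then so is $E\oplus N$.
\item[(b)] Suppose that $E$ contains no copy of $C$, or that $\A$ prescribes a lower or upper box dimension less than $2$. Then, for every separable Banach space $X$, an isometric copy of $X$ can be added to $E$.
\end{enumerate}
\end{maintheorem}

The main theorem of \cite{PR} is the case $\A=H_s$, $\dim E<\infty$ of part (a). For $H_s$, and for every other non-exceptional class, Theorem~\ref{thm:A} shows that there is no maximal closed admissible subspace. Indeed, each closed admissible subspace has infinite codimension in another one that contains copies of all separable Banach spaces. The case $E=\{0\}$ of (b) is an analogue of Rodr\'iguez-Piazza's embedding theorem for nowhere differentiable functions \cite{RP}.

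Proposition~\ref{prop:example} shows that the hypothesis on the exceptional classes cannot be dropped. Thus $c_0$ can be added to every closed admissible subspace \emph{if and only if} $\A$ is not exceptional.

For finite-dimensional $E$ there are no exceptions, and every isomorphism type that is possible at all occurs.

\begin{maintheorem}\label{thm:B}
Let $\A$ be any dimension class, let $E$ be a finite-dimensional admissible subspace, and let $0<\eps<1$. There is a linear operator $T:C\to C$ such that
\[
Th=h\quad(h\in E),\qquad (1-\eps)\|f\|\le\|Tf\|\le(1+\eps)\|f\|\quad(f\in C),
\]
and $T(C)$ is admissible and is the range of a projection of norm at most $1+\eps$.

Consequently, for every infinite-dimensional separable Banach space $X$, the space $E$ lies in an admissible copy of $X$. This copy can be chosen complemented whenever $X$ is isomorphic to a complemented subspace of $C$.
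\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $\A$ be a dimension class and let $E$ be the union of an increasing sequence of closed admissible subspaces $E_k$. If $\A$ is exceptional, assume that no $E_k$ contains a copy of $\ell_1$. Then $E$ lies in a dense admissible subspace $F$ with $\dim(F/E)=\cc$.
\end{maintheorem}

\begin{corollary}\label{cor}
Let $\A$ be any dimension class and $1\le\alpha\le\cc$. Then $\A$ is $(\alpha,\cc)$-spaceable if and only if $\alpha$ is finite. Moreover, $\A$ is $(\alpha,\cc)$-dense-lineable for every $\alpha\le\aleph_0$.
\end{corollary}

For $\A=\underline B_r$ this settles the remaining case of the spaceability part of \cite[Question 5]{LZS}. It also extends the spaceability results of \cite{LS} to all finite initial dimensions and all intersections. The case $\alpha=\aleph_0$ of the last assertion is new even for $H_s$.

We do not decide whether the additional hypothesis in Theorem~\ref{thm:A}(b) is needed, and we do not treat $(\alpha,\cc)$-lineability for $\aleph_0<\alpha<\cc$.

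\subsection*{Method}

The proof in \cite{PR} places new functions on a compact set that can be removed without lowering the graph dimension of any element of $E$. That set comes from a finite-dimensional argument in \cite{LSZ}. We work instead on intervals where $E$ is rough. Baire's theorem gives disjoint intervals on which whole balls of $E$, of arbitrarily large radius, have graphs of almost the prescribed Hausdorff dimension. The new functions are built from the centres of these balls. On each interval they agree with an element of $E$ up to a Lipschitz function, which gives the upper bound. For the box dimensions, we show that a single sequence controls the oscillations of all elements of $E$.

From \cite{PR} we borrow affine extension across gaps, the repetition of each coordinate on infinitely many pieces, and the standard use of polynomial perturbations to obtain density.

\section{Preliminaries}

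Intervals are closed nondegenerate subintervals of $[0,1]$. For $I=[x,y]$, let $C_I$ be the space of $f\in C$ that vanish outside $(x,y)$. We use the standard properties of dimensions from \cite{Fal}. Every dimension class is invariant under multiplication by nonzero scalars and contains no constant function. We write $\Delta=\{0,1\}^{\N}$. Every separable Banach space embeds isometrically into each of $C$, $C(\Delta)$ and $\ell_\infty$; see \cite{AK}.

\subsection*{Oscillation sums}

Let $\D_n$, $n\ge0$, be the family of the $2^n$ dyadic intervals of length $2^{-n}$. Put $\osc_If=\max_If-\min_If$ and
\[
V_n(f)=\sum_{I\in\D_n}\osc_If,\qquad V_n(f;J)=\sum_{I\in\D_n,\ I\subset J}\osc_If .
\]
These are continuous seminorms on $C$. With $\Var$ denoting total variation,
\begin{equation}\label{eq:V}
V_n(f)\le V_{n+1}(f)\le2V_n(f),\qquad V_n(f)\le2^{n+1}\|f\|,\qquad V_n(f)\le\Var f .
\end{equation}
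The number of squares of the $2^{-n}$-mesh that meet $G_f$ is comparable to $2^n(1+V_n(f))$. Hence
\begin{equation}\label{eq:box}
\underline{\dim}_{\rm B}G_f=1+\liminf_{n}\frac{\log_2(1+V_n(f))}{n},\qquad
\overline{\dim}_{\rm B}G_f=1+\limsup_{n}\frac{\log_2(1+V_n(f))}{n}.
\end{equation}

\subsection*{Perturbations that preserve dimension}

Call $w\in C$ \emph{almost Lipschitz} if $[0,1]$ is the union of a (possibly empty) set $Z$ of Hausdorff dimension $0$ and countably many sets on each of which $w$ is Lipschitz. These functions form a vector space. Over a set where $w$ is Lipschitz, the map $(x,y)\mapsto(x,y+w(x))$ is bi-Lipschitz. Also $\dimH(Z\times\R)\le1$. Countable stability therefore gives
\begin{equation}\label{eq:almost}
\max\{1,\dimH G_{f+w}(Y)\}=\max\{1,\dimH G_f(Y)\}\qquad(f\in C,\ Y\subset[0,1]).
\end{equation}

Call $w$ \emph{neutral} if it is almost Lipschitz and $V_n(w)\le2^{o(n)}$. Lipschitz functions are neutral. By \eqref{eq:box}, \eqref{eq:almost} and the inequality $1+V_n(f\pm w)\le(1+V_n(f))(1+V_n(w))$, adding a neutral function changes none of the three graph dimensions. Thus
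\begin{equation}\label{eq:neutral}
\A+w=\A\qquad\text{for every neutral }w.
\end{equation}

Call a nonempty compact set $Z\subset[0,1]$ \emph{thin} if $\overline{\dim}_{\rm B}Z=0$. Every interval contains a thin Cantor set, and finite unions of thin sets are thin. Let $A_Z:C(Z)\to C$ be the linear isometry that extends a function affinely across the gaps of $Z$, and by constants to the left of $\min Z$ and to the right of $\max Z$.

\begin{lemma}\label{lem:thin}
If $Z$ is thin, then $A_Zu$ is neutral for every $u\in C(Z)$.
\end{lemma}

\begin{proof}
Clearly $A_Zu$ is almost Lipschitz. The number $z_n$ of members of $\D_n$ that meet $Z$ is $2^{o(n)}$. The other members form at most $z_n+1$ runs of consecutive intervals, and $A_Zu$ is affine on each run. Hence $V_n(A_Zu)\le2\|u\|(2z_n+1)$.
\end{proof}

\subsection*{Deficient intervals}

Let $\Aff(I)$ be the space of affine functions on an interval $I$. We call $I$ \emph{deficient} for a closed subspace $E\subset C$ if the operator
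\[
\Phi_I:E\oplus\Aff(I)\to C(I),\qquad \Phi_I(h,\ell)=h|_I+\ell,
\]
is not onto.

\begin{lemma}\label{lem:def}
Let $E\subset C$ be a closed subspace.
\begin{enumerate}
\item[(a)] If $I$ is deficient for $E$ and $R>0$, there is a Lipschitz $w\in C_I$ with $\|w\|=1$ such that $\osc_I(w+h)\ge\frac14$ for all $h\in E$ with $\|h\|\le R$.
\item[(b)] If $\dimH G_h<2$ for all $h\in E$, or if $E$ contains no copy of $\ell_1$, then every interval is deficient for $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to find such a $w$ with $\|w\|\le1$. Indeed, then $w\ne0$, and $w/\|w\|$ has the same property. Suppose there is none.

Let $f\in C(I)$ with $\|f\|\le1$, and let $\ell$ be the affine function that agrees with $f$ at the endpoints of $I$. Piecewise affine interpolation of $(f-\ell)/2$ gives a Lipschitz $w\in C_I$ with $\|w\|\le1$ and $|f-\ell-2w|\le\frac14$ on $I$. By assumption there are $h\in E$ with $\|h\|\le R$ and a constant $c$ with $|c|\le R+1$ such that $|w+h-c|\le\frac18$ on $I$. Then
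\[
\|f-\Phi_I(-2h,\ell+2c)\|\le\tfrac12 .
\]
The norm of $(-2h,\ell+2c)$ is bounded independently of $f$. Iterating and summing a geometric series shows that $\Phi_I$ is onto, a contradiction.

(b) In the first case, every function in the range of $\Phi_I$ has a graph of Hausdorff dimension less than $2$. But $C(I)$ contains functions whose graphs have Hausdorff dimension $2$; see \cite[Theorem 3]{BH}.

For the second case, suppose that $\Phi_I$ is onto. Lift the unit vector basis of a copy of $\ell_1$ in $C(I)$ to a bounded sequence in $E\oplus\Aff(I)$. The lifted sequence spans a copy of $\ell_1$. This copy meets $E$ in a closed subspace of finite codimension, so $E$ contains a copy of $\ell_1$.
\end{proof}

\section{The main construction}\label{sec:main}

Throughout this section, $\A$ is a dimension class,
\[
\{0\}\ne E_1\subset E_2\subset\cdots
\]
are closed admissible subspaces, and $E=\bigcup_kE_k$. If $\A$ is exceptional, we assume that no $E_k$ contains a copy of $\ell_1$. Theorems~\ref{thm:A} and~\ref{thm:B} use only the case where all the $E_k$ are equal. By Lemma~\ref{lem:def}(b),
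\begin{equation}\label{eq:alldef}
\text{if $\A\ne H_2$, then every interval is deficient for every $E_k$.}
\end{equation}

\subsection*{A common bound for oscillations}

The scales that realize the lower box dimension of $G_h$ might a priori depend on $h\in E$. The first lemma shows that they can be chosen independently of $h$.

\begin{lemma}\label{lem:env}
There is a sequence $(M_n)_{n\ge0}$ with $M_0=1$ and $M_n\le M_{n+1}\le2M_n$ such that:
\begin{enumerate}
\item[(i)] for each $k$ there is $c_k$ with $V_n(h)\le c_k\|h\|M_n$ for all $h\in E_k$ and all $n$;
\item[(ii)] $\liminf_n\frac1n\log_2M_n=r-1$ if $\A$ prescribes the lower box dimension $r$, and\\
$\limsup_n\frac1n\log_2M_n=t-1$ if $\A$ prescribes the upper box dimension $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_{k,n}=\sup\{V_n(h):h\in E_k,\ \|h\|\le1\}$ and $\mu_{k,n}=1+v_{k,n}$. Since $E_k$ contains a nonconstant function, $v_{k,n}>0$. By \eqref{eq:V}, $\mu_{k,n}\le\mu_{k,n+1}\le2\mu_{k,n}$ and $\mu_{k,n}\le3\cdot2^n$. Also $\mu_{k,n}$ is nondecreasing in $k$.

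Fix $k$. We find one element of $E_k$ that nearly attains $v_{k,n}$ for all large $n$. (This is a weak form of Ball's plank theorem \cite{Ball}.) Choose $u_n$ in the unit ball of $E_k$ with $V_n(u_n)\ge v_{k,n}/2$, and put
\[
h=\sum_{n\ge1}\xi_nn^{-2}u_n\in E_k,
\]
where the $\xi_n$ are independent and uniform on $[0,1]$. Fix all variables except $\xi_n$. If two values $\xi,\xi'$ of $\xi_n$ both give $V_n(h)<n^{-4}v_{k,n}$, then
\[
|\xi-\xi'|\,n^{-2}V_n(u_n)<2n^{-4}v_{k,n},
\]
so $|\xi-\xi'|<4n^{-2}$. Hence the event $V_n(h)<n^{-4}v_{k,n}$ has probability at most $4n^{-2}$. By the Borel--Cantelli lemma, there is $h\in E_k$ with
\[
n^{-4}v_{k,n}\le V_n(h)\le2v_{k,n}\qquad\text{for all large }n.
\]
This $h$ is nonzero, so it belongs to $\A$. By \eqref{eq:box}, the sequence $(\mu_{k,n})_n$ satisfies (ii).

We can therefore choose integers $0=n_0<n_1<n_2<\cdots$ such that, for $k\ge1$,
\begin{align*}
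\mu_{k,n_k}&\le2^{(r-1+1/k)n_k}&&\text{if $r$ is prescribed},\\
\mu_{k+1,n}&\le2^{(t-1+1/k)n}\quad\text{for all }n>n_k&&\text{if $t$ is prescribed}.
\end{align*}
Let $M'_n=\sum_{k\ge1}2^{-k-n_{k-1}}\mu_{k,n}$. For $n_{k-1}<n\le n_k$ we have
\[
\tfrac12\mu_{1,n}\le M'_n\le\mu_{k,n}+3\le4\mu_{k,n}.
\]
Thus $M_n=M'_n/M'_0$ has all the required properties.
\end{proof}

Fix this sequence. Note that $1\le M_n\le2^n$. For $f\in C$ define
\[
\|f\|_*=\|f\|+\sup_{n\ge0}\frac{V_n(f)}{(n+1)^3M_n}\in[0,\infty].
\]

\subsection*{Hausdorff dimension}

\begin{lemma}\label{lem:robust}
Suppose that $\A$ prescribes the Hausdorff dimension $s$. There are pairwise disjoint dyadic intervals $I_m$, each deficient for $E_1$, functions $h_m\in E$ and numbers $s_m\to s$ such that
\begin{equation}\label{eq:robust}
\dimH G_{h_m+h}(I_m)\ge s_m\qquad\text{for all }h\in E_m\text{ with }\|h\|\le m .
\end{equation}
\end{lemma}

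\begin{proof}
Fix $\tau_k\in(1,s)$ with $\tau_k\to s$. Recall that the Hausdorff content $\mathcal H^\tau_\infty(B)$ is the infimum of $\sum_i(\operatorname{diam}U_i)^\tau$ over all countable open covers $(U_i)$ of $B$. It is countably subadditive and has the same null sets as $\mathcal H^\tau$.

Call $Y\subset[0,1]$ \emph{$k$-robust} if there is a nonempty relatively open set $O\subset E_k$ such that $\mathcal H^{\tau_k}_\infty(G_h(Y))>0$ for all $h\in O$. Taking $O=E_k\setminus\{0\}$ shows that $[0,1]$ is $k$-robust.

We claim that if a $k$-robust set is covered by countably many intervals $Y_i$, then some $Y_i$ is $k$-robust. An open cover of the compact set $G_h(Y_i)$ also covers $G_{h'}(Y_i)$ for all $h'$ close to $h$. Hence the sets
\[
\{h\in E_k:\mathcal H^{\tau_k}_\infty(G_h(Y_i))\ge1/j\},\qquad i,j\in\N,
\]
are closed. They cover $O$, so by Baire's theorem one of them has nonempty interior in $E_k$. This proves the claim.

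For each $k$, the claim gives a $k$-robust interval $D_k\in\D_k$. Along a subsequence, the $D_k$ converge to a point $x_*$. The set $D_k\setminus\{x_*\}$ is still $k$-robust, and it is the union of the dyadic intervals that it contains. So one of these, say $D'_k$, is $k$-robust. Along our subsequence the $D'_k$ converge to $x_*$, and each has positive distance from $x_*$. Hence there is a further subsequence $I_m=D'_{k_m}$, with $k_m\ge m$, whose terms are pairwise disjoint. Put $s_m=\tau_{k_m}$.

Let $O\subset E_{k_m}$ witness the robustness of $I_m$. It contains a closed ball of $E_{k_m}$, with centre $u$ and radius $\rho>0$, say. Multiplying a function by a nonzero scalar does not change the dimension of its graph. So $h_m=(m/\rho)u$ satisfies \eqref{eq:robust}.

Finally, suppose that $I_m$ is not deficient for $E_{k_m}$. By the open mapping theorem, $\Phi_{I_m}(O\times\Aff(I_m))$ is open in $C(I_m)$, so it contains a polynomial. Then some $h\in O$ is Lipschitz on $I_m$, which contradicts $s_m>1$. Thus $I_m$ is deficient for $E_{k_m}$, and hence for $E_1$.
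\end{proof}

The functions $h_m$ are large, but subtracting Lipschitz functions makes them small.

\begin{lemma}\label{lem:cut}
Let $u\in E$, let $I$ be a dyadic interval, and let $\eps>0$. There is a Lipschitz $p\in C$ such that $g=(u-p)\mathbf 1_I$ belongs to $C_I$ and $\|g\|_*<\eps$.
\end{lemma}

\begin{proof}
Let $p$ be the piecewise affine interpolant of $u$ at the multiples of $2^{-l}$, where $2^{-l}\le|I|$. Then $g\in C_I$.

We have $V_n(p)\le V_n(u)$ for all $n$. For $n\le l$ this holds because $p(D)\subset u(D)$ for each $D\in\D_n$. For $n>l$ it holds because $V_n(p)\le\Var p\le V_l(u)\le V_n(u)$.

On each dyadic interval $D$, either $g=0$ or $g(D)\subset(u-p)(D)$. Therefore
\[
V_n(g)\le V_n(u-p)\le\min\{2V_n(u),\ 2^{n+1}\|u-p\|\}.
\]
By the first bound and Lemma~\ref{lem:env}(i), the quotient $V_n(g)/((n+1)^3M_n)$ tends to $0$ as $n\to\infty$, uniformly in $l$. By the second bound, it tends to $0$ as $l\to\infty$ for each fixed $n$. Also $\|g\|\le\|u-p\|\to0$. Hence $\|g\|_*\to0$ as $l\to\infty$.
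\end{proof}

\subsection*{Box dimensions}

\begin{lemma}\label{lem:box}
Suppose that $\A\ne H_2$, and let $J$ be a dyadic interval. There is an almost Lipschitz $b\in C_J$ with $\|b\|_*<\infty$ such that, for every $h\in E$,
\[
V_n(b+h;J)\ge\frac{M_n}{4n^3}\qquad\text{for all sufficiently large }n.
\]
\end{lemma}

\begin{proof}
We use the following construction twice. Let $\nu_m\ge0$ be integers with $\sum_m\nu_m2^{-m}<\infty$. Choose $m_0\ge1$ with $2^{-m_0}\le|J|$ and $\sum_{m\ge m_0}\nu_m2^{-m}<|J|$. Starting at the left endpoint of $J$, place side by side $\nu_{m_0}$ intervals of length $2^{-m_0}$, then $\nu_{m_0+1}$ intervals of length $2^{-m_0-1}$, and so on. Those of length $2^{-m}$ form a family $\mathcal F_m\subset\D_m$. Given $\eta_m\in(0,1]$ with $\eta_m\to0$, and Lipschitz functions $w_I\in C_I$ of norm $1$, put
\[
b=\sum_{m\ge m_0}\eta_m\sum_{I\in\mathcal F_m}w_I .
\]
The series converges uniformly, and $b\in C_J$ is almost Lipschitz with $\|b\|\le1$.

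The sequence $\sigma_n=2^{-n}M_n$ is nonincreasing, and $2^{-n}\le\sigma_n\le1$. We distinguish two cases.

\smallskip
\emph{Case 1: $\inf_n\sigma_n>0$.}
Take $\nu_m=\lceil2^m/m^2\rceil$ and $\eta_m=1/m$. For $I\in\mathcal F_m$, let $w_I$ be given by Lemma~\ref{lem:def}(a) for the space $E_m$ and $R=m^2$. This is possible by \eqref{eq:alldef}. Since $V_n(b)\le2^{n+1}=O(M_n)$, we have $\|b\|_*<\infty$.

Let $h\in E$. For large $n$ we have $h\in E_n$ and $\|nh\|\le n^2$. For such $n\ge m_0$ and all $I\in\mathcal F_n$,
\[
\osc_I(b+h)=\frac1n\osc_I(w_I+nh)\ge\frac1{4n}.
\]
Hence $V_n(b+h;J)\ge2^n/(4n^3)\ge M_n/(4n^3)$.

\smallskip
\emph{Case 2: $\sigma_n\to0$.}
Put $\delta_m=\sigma_m-\sigma_{m+1}$ and $\lambda_m=1+\ln(1/\sigma_m)$. Then $1\le\lambda_m\le m+1$, and $(\lambda_m)$ is nondecreasing and tends to infinity. Moreover,
\begin{equation}\label{eq:tail}
\sum_{m\ge n}\lambda_m^2\delta_m\le\int_0^{\sigma_n}\Bigl(1+\ln\frac1x\Bigr)^2dx
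=\sigma_n(\lambda_n^2+2\lambda_n+2)\le5\lambda_n^2\sigma_n .
\end{equation}
Take $\nu_m=\lceil2^m\lambda_m^2\delta_m\rceil$ and $\eta_m=1/\lambda_m$, and let $w_I$ be the tent function of height $1$ on $I$. Fix $n\ge m_0$ and write $b=b'+b''$, where $b'$ collects the terms with $m<n$.

For $m<n$ we have $\nu_m\le1+(m+1)^2M_m\le2n^2M_n$. Thus
\[
V_n(b')\le\Var b'\le4n^3M_n .
\]
The function $b''$ takes values in $[0,1]$. By \eqref{eq:tail}, it is supported in an interval of length at most $5\lambda_n^2\sigma_n+2^{1-n}$. Thus $V_n(b'')\le5(n+1)^2M_n+4$. It follows that $\|b\|_*<\infty$.

For the lower bound, let $D\in\D_n$ contain a member of $\bigcup_{m\ge n}\mathcal F_m$. Then $D\subset J$, and the nonnegative function $b$ has a zero in $D$. Hence $\osc_Db=\max_Db\ge2^n\int_Db''$. Summing over all such $D$ gives
\[
V_n(b;J)\ge2^n\int_0^1b''=2^{n-1}\sum_{m\ge n}\eta_m\nu_m2^{-m}
\ge2^{n-1}\sum_{m\ge n}\lambda_m\delta_m\ge\tfrac12\lambda_nM_n .
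\]
For $h\in E$ we have $V_n(h)=O(M_n)$, while $\lambda_n\to\infty$. So $V_n(b+h;J)\ge M_n$ for all large $n$.
\end{proof}

\subsection*{Combining the pieces}

\begin{proposition}\label{prop:main}
There are pairwise disjoint dyadic intervals $W_1,W_2,\dots$, each deficient for $E_1$, and a linear operator $\Gamma:\ell_\infty\to C$ of norm at most $1$, with the following properties. Every $\Gamma a$ vanishes on $\bigcup_iW_i$, and
\[
h+\Gamma a+w\in\A
\]
whenever $h\in E$, $a\in\ell_\infty\setminus\{0\}$, and $w\in C$ satisfies
\begin{equation}\label{eq:w}
w\text{ is almost Lipschitz},\qquad w=0\text{ outside }\textstyle\bigcup_iW_i,\qquad V_n(w)\le2^{o(n)}M_n .
\end{equation}
In particular, $E+\Gamma a\subset\A$ for every $a\ne0$.
\end{proposition}

\begin{proof}
If $\A$ prescribes a Hausdorff dimension, take the intervals $I_m$ of Lemma~\ref{lem:robust}. Otherwise take any pairwise disjoint dyadic intervals $I_m$; these are deficient for $E_1$ by \eqref{eq:alldef}. Put
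\[
W_i=I_{3i-2},\qquad J_i=I_{3i-1},\qquad K_i=I_{3i}.
\]

If $\A$ prescribes a Hausdorff dimension, use Lemma~\ref{lem:cut} to choose $g_i=(h_{3i}-p_i)\mathbf 1_{K_i}\in C_{K_i}$ with $p_i$ Lipschitz and $\|g_i\|_*\le2^{-i-1}$. Otherwise put $g_i=0$.

If $\A$ prescribes a box dimension, let $b_i\in C_{J_i}$ be a nonzero multiple of the function from Lemma~\ref{lem:box}, with $\|b_i\|_*\le2^{-i-1}$. Otherwise put $b_i=0$.

Let $\theta:\N\to\N$ take every value infinitely often, and define
\[
\Gamma a=\sum_{i\ge1}a_{\theta(i)}(g_i+b_i).
\]
Then $\|\Gamma a\|\le\|\Gamma a\|_*\le\|a\|_\infty$, and $\Gamma a$ vanishes on each $W_i$. Let $f=h+\Gamma a+w$ be as in the statement, and fix $j$ with $a_j\ne0$.

Suppose that $\A$ prescribes the Hausdorff dimension $s$. Outside $\bigcup_iK_i$, the function $f$ agrees with the sum of $h$ and the almost Lipschitz function $w+\sum_ia_{\theta(i)}b_i$. On $K_i$ we have
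\[
f=\bigl(h+a_{\theta(i)}h_{3i}\bigr)-a_{\theta(i)}p_i ,
\]
which is an element of $E$ plus a Lipschitz function. All elements of $E$ have graphs of Hausdorff dimension at most $s$. So \eqref{eq:almost} and countable stability give $\dimH G_f\le s$.

For the reverse inequality, let $i$ be so large that $h\in E_{3i}$ and $\|h/a_j\|\le3i$, and suppose $\theta(i)=j$. By \eqref{eq:robust},
\[
\dimH G_f(K_i)=\dimH G_{h_{3i}+h/a_j}(K_i)\ge s_{3i}.
\]
There are infinitely many such $i$, so $\dimH G_f=s$.

Suppose that $\A$ prescribes a box dimension. By Lemma~\ref{lem:env}(i), the finiteness of $\|\Gamma a\|_*$ and \eqref{eq:w}, we have $1+V_n(f)\le2^{o(n)}M_n$. Fix $i$ with $\theta(i)=j$. On $J_i$ we have $f=\gamma(b+h/\gamma)$, where $b$ is the function of Lemma~\ref{lem:box} and $\gamma\ne0$. Hence
\[
V_n(f)\ge V_n(f;J_i)\ge|\gamma|\,\frac{M_n}{4n^3}\qquad\text{for all large }n.
\]
Thus $\log_2(1+V_n(f))=\log_2M_n+o(n)$. By \eqref{eq:box} and Lemma~\ref{lem:env}(ii), $G_f$ has the prescribed box dimensions.
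\end{proof}

\section{Closed subspaces}

It remains to find enough functions $w$ as in \eqref{eq:w} that stay away from $E$. Call a closed subspace $E\subset C$ \emph{rich on} an interval $W$ if, for every interval $U\subset W$ and every $\eps>0$, there is $f\in C_U$ with $\|f\|=1$ and $\dist(f,E)<\eps$. This is a local form of the notion of rich subspace due to Kadets and Popov; see \cite{KSW}. The argument for part (b) below is of a known type, going back to Lindenstrauss and Pe\l czy\'nski \cite{LP}. We include it for completeness.

\begin{lemma}\label{lem:rich}
Let $E$ be a closed subspace that is rich on a dyadic interval $W$.
\begin{enumerate}
\item[(a)] Whenever $2^{-n}\le|W|$, there is $h\in E$ with $\|h\|\le2$ and $V_n(h)\ge2^{n-1}|W|$.
\item[(b)] $E$ contains a copy of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $I\in\D_n$ with $I\subset W$, choose $f_I\in C_I$ of norm $1$, in such a way that $\sum_I\dist(f_I,E)<\frac14$. Choose $h\in E$ within $\frac14$ of $\sum_If_I$. Then $\|h\|\le2$, and $\osc_Ih\ge\frac12$ for each of these $2^n|W|$ intervals.

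(b) A \emph{plateau} in $U$ is a function $\phi\in C_U$ with $0\le\phi\le1$ that equals $1$ on some interval. We first show that every interval $U\subset W$ carries plateaus arbitrarily close to $E$.

Fix $k\ge2$ and put $U_1=U$. For $i=1,\dots,k$, choose $f_i\in C_{U_i}$ with $\|f_i\|=\max f_i=1$ and $\dist(f_i,E)<1/k$, and then an interval $U_{i+1}\subset\{f_i>1-1/k\}$. If $f_i(x)\ne0$, then $f_{i'}(x)>0$ for all $i'<i$. So at each point at most one $f_i$ is negative. The average $f=\frac1k\sum_if_i$ therefore satisfies $-1/k\le f\le1$, and $f>1-1/k$ on $U_{k+1}$. Hence
\[
\phi=\min\Bigl\{1,\max\Bigl\{0,\frac{k}{k-1}f\Bigr\}\Bigr\}
\]
is a plateau in $U$ with $\|\phi-f\|\le1/k$. Thus $\dist(\phi,E)<2/k$.

Next we construct plateaus $\phi_\omega$ in $W$, indexed by finite binary words $\omega$. Start with a plateau $\phi_\varnothing$. Given $\phi_\omega$, choose a plateau $\phi_{\omega1}$ in the left half of an interval on which $\phi_\omega=1$. Put $\phi_{\omega0}=\phi_\omega-\phi_{\omega1}$, which is again a plateau. We can make these choices, and choose $y_\varnothing,y_{\omega1}\in E$, so that
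\[
\|\phi_\varnothing-y_\varnothing\|+\sum_\omega\|\phi_{\omega1}-y_{\omega1}\|<\tfrac14 .
\]

Let $[\omega]\subset\Delta$ be the cylinder determined by $\omega$. The functions $\phi_\omega$ with $\omega$ of a given length are nonnegative, each attains the value $1$, and their sum is $\phi_\varnothing\le1$. So $S\mathbf 1_{[\omega]}=\phi_\omega$ defines a linear isometry $S$ on the locally constant functions on $\Delta$. Write $\bar0=000\cdots$. By telescoping, each locally constant $u$ has the finite expansion
\[
u=u(\bar0)\mathbf 1_\Delta+\sum_\omega\bigl(u(\omega1\bar0)-u(\omega\bar0)\bigr)\mathbf 1_{[\omega1]} .
\]
Define $S'u\in E$ by replacing $\mathbf 1_\Delta$ with $y_\varnothing$ and $\mathbf 1_{[\omega1]}$ with $y_{\omega1}$ in this expansion. The coefficients are linear in $u$ and bounded by $2\|u\|$, so $\|S'u-Su\|\le\frac12\|u\|$. Hence $S'$ extends to an isomorphic embedding of $C(\Delta)$ into $E$. Finally, $C$ embeds into $C(\Delta)$.
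\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
To construct $N$ we may assume that $E\ne\{0\}$, because a space that can be added to an admissible line can be added to $\{0\}$. Apply Section~\ref{sec:main} with $E_k=E$ for all $k$.

\smallskip
\emph{Reduction.}
Let $X$ be a separable Banach space. Suppose that $S:X\to C$ is a linear isometry such that every $Sx$ satisfies \eqref{eq:w} and, for some $\delta\in(0,1]$,
\begin{equation}\label{eq:angle}
\dist(Sx,E)\ge\delta\|x\|\qquad(x\in X).
\end{equation}
Let $\iota:X\to\ell_\infty$ be a linear isometry, and put $T=S+\frac\delta2\Gamma\iota$. At every point at least one of $Sx$ and $\Gamma\iota x$ vanishes, so $T$ is an isometry. We also have $\dist(Tx,E)\ge\frac\delta2\|x\|$. Hence $N=T(X)$ meets $E$ only in $0$, and $E\oplus N$ is closed. By Proposition~\ref{prop:main}, $E\oplus N$ is admissible. So the isometric copy $N$ of $X$ can be added to $E$.

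\smallskip
\emph{Case 1: $E$ is not rich on $W_1$.}
There are an interval $U=[x_1,x_2]\subset W_1$ and $\delta\in(0,1]$ such that $\dist(f,E)\ge\delta\|f\|$ for all $f\in C_U$. Choose a thin Cantor set $Z\subset(x_1,x_2)$, and put $Z'=Z\cup\{x_1,x_2\}$. Given any separable $X$, embed it isometrically into $C(Z)$, extend by zero to $Z'$, and apply $A_{Z'}$. This gives an isometry $S:X\to C_U$, which satisfies \eqref{eq:angle}. By Lemma~\ref{lem:thin}, every $Sx$ satisfies \eqref{eq:w}. So an isometric copy of any separable Banach space can be added to $E$.

\smallskip
\emph{Case 2: $E$ is rich on $W_1$.}
By Lemmas~\ref{lem:rich}(a) and~\ref{lem:env}(i), $M_n\ge c2^n$ for some $c>0$. By Lemma~\ref{lem:env}(ii), any box dimension prescribed by $\A$ equals $2$. By Lemma~\ref{lem:rich}(b), $E$ contains a copy of $C$. So this case does not occur under the hypothesis of (b), and we only need to add $c_0$.

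Each $W_i$ is deficient for $E$. Let $w_i\in C_{W_i}$ be given by Lemma~\ref{lem:def}(a) with $R=2$. Then $Sa=\sum_ia_iw_i$ defines an isometry $S:c_0\to C$. Every $Sa$ satisfies \eqref{eq:w}, the last condition because $V_n(Sa)\le2^{n+1}\|a\|=O(M_n)$.

Let $\|a\|=1$ and $h\in E$, and choose $i$ with $|a_i|=1$. If $\|h\|\le2$, then
\[
2\|Sa+h\|\ge\osc_{W_i}(w_i+h/a_i)\ge\tfrac14 .
\]
If $\|h\|>2$, then $\|Sa+h\|\ge1$. So \eqref{eq:angle} holds with $\delta=\frac18$.

\smallskip
\emph{Complementation.}
Let $P$ be a bounded projection of $C$ onto $E$, and let $N$ be a copy of $c_0$ that can be added to $E$. Since $\|(\Id-P)f\|\ge\dist(f,E)$, the operator $\Id-P$ is bounded below on $N$. Thus $N'=(\Id-P)N$ is a copy of $c_0$ in $\ker P$. By Sobczyk's theorem \cite{Sob}, a copy of $c_0$ in a separable Banach space is complemented. Let $Q$ be a bounded projection of $\ker P$ onto $N'$. Then $P+Q(\Id-P)$ is a bounded projection onto $E\oplus N'=E\oplus N$.
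\end{proof}

\begin{proposition}\label{prop:example}
There is a closed subspace $E\subset C$, admissible for both $\underline B_2$ and $\overline B_2$, such that $C/E$ is isomorphic to $\ell_2$. In particular, no copy of $c_0$ can be added to $E$.
\end{proposition}

\begin{proof}
For $n\ge1$, let $\rho_n$ be the Rademacher function that equals $1$ on the left half and $-1$ on the right half of each member of $\D_n$. Define
\[
Q:C\to\ell_2,\qquad Qf=\Bigl(\int_0^1f\rho_n\Bigr)_{n\ge1}.
\]
By Khintchine's inequality, $\|Q^*a\|=\|\sum_na_n\rho_n\|_{L^1}\ge c\|a\|_2$ with $c>0$. Also $|(Qf)_n|\le2^{-n}V_n(f)$, because $\rho_n$ has mean zero on each member of $\D_n$.

Let $(x_j)_{j\ge0}$ be dense in $[0,1]$, and let $j(n)$ be the exponent of $2$ in $n$. Define $S:C\to\ell_2$ by $Sf=(f(x_{j(n)})/n)_{n\ge1}$. For small $\gamma>0$ the adjoint of $Q-\gamma S$ is bounded below, so $Q-\gamma S$ is onto. Let $E$ be its kernel. Then $C/E$ is isomorphic to $\ell_2$.

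Let $f\in E\setminus\{0\}$, and choose $j$ with $f(x_j)\ne0$. Then
\[
V_n(f)\ge\gamma|f(x_j)|\,\frac{2^n}{n}\qquad\text{whenever }n\equiv2^j\pmod{2^{j+1}}.
\]
Since $V_n(f)$ is nondecreasing in $n$, \eqref{eq:box} shows that both box dimensions of $G_f$ equal $2$.

Finally, any space that can be added to $E$ embeds isomorphically into $C/E$, and $c_0$ does not embed into $\ell_2$.
\end{proof}

\section{Finite-dimensional subspaces and dense extensions}

We use Milutin's lemma \cite[Section 4.4]{AK}: there are a continuous surjection $\pi:\Delta\to[0,1]$ and a linear operator $\Lambda:C(\Delta)\to C$ of norm $1$ such that $\Lambda(f\circ\pi)=f$ for all $f\in C$.

\begin{lemma}\label{lem:milutin}
For every $\eta>0$ there are a linear isometry $L:C\to C$ and a linear operator $L':C\to C$ of norm $1$ such that $L'L=\Id$, every $Lf$ is neutral, and
\[
\|Lf-f\|\le\sup_{|x-y|\le6\eta}|f(x)-f(y)|\qquad(f\in C).
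\]
\end{lemma}

\begin{proof}
Partition $\Delta$ into finitely many nonempty clopen sets $\Delta_j$ with $\operatorname{diam}\pi(\Delta_j)<\eta$. Choose pairwise disjoint thin Cantor sets $Z_j\subset[0,1]$, with $Z_j$ contained in the $\eta$-neighbourhood of a point of $\pi(\Delta_j)$. Identify each $\Delta_j$ with $Z_j$ by a homeomorphism. This identifies $\Delta$ with the thin set $Z=\bigcup_jZ_j$, and $|\pi(z)-z|\le2\eta$ for all $z\in Z$.

Put $Lf=A_Z(f\circ\pi)$ and $L'f=\Lambda(f|_Z)$. Then $L$ is an isometry, $L'L=\Id$ and $\|L'\|=1$. By Lemma~\ref{lem:thin}, every $Lf$ is neutral.

Since $\pi$ is onto, every point of $[0,1]$ is within $2\eta$ of $Z$. So the components of $[0,1]\setminus Z$ have length at most $4\eta$. Hence $(Lf)(x)$ is a convex combination of values $f(\pi(z))$ with $z\in Z$ and $|z-x|\le4\eta$. For such $z$ we have $|\pi(z)-x|\le6\eta$, which gives the estimate.
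\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $E\ne\{0\}$. Let $\Gamma$ be given by Proposition~\ref{prop:main} with $E_k=E$ for all $k$. Let $P$ be a bounded projection of $C$ onto $E$, and let $\iota:C\to\ell_\infty$ be a linear isometry. Choose $\delta\in(0,\eps)$ with $(1+\delta)/(1-\delta)\le1+\eps$.

Bounded subsets of $E$ are equicontinuous. So, for small $\eta$, the operator $L$ of Lemma~\ref{lem:milutin} satisfies $\|(\Id-L)P\|\le\delta/2$. Choose $\gamma>0$ with $\gamma\|\Id-P\|\le\delta/2$, and define
\[
T=P+L(\Id-P)+\gamma\,\Gamma\iota(\Id-P).
\]
Then $T$ fixes $E$ pointwise. Moreover,
\[
\|T-L\|\le\|(\Id-L)P\|+\gamma\|\Id-P\|\le\delta,
\]
which gives the stated bounds on $\|Tf\|$.

If $f\notin E$, then $a=\gamma\iota(\Id-P)f$ is nonzero, so $Pf+\Gamma a\in\A$. Since $L(\Id-P)f$ is neutral, \eqref{eq:neutral} gives $Tf\in\A$. Thus $T(C)$ is admissible.

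Since $\|L'T-\Id\|\le\delta$, the operator $L'T$ is invertible. Then $T(L'T)^{-1}L'$ is a projection onto $T(C)$, and its norm is at most $(1+\delta)/(1-\delta)\le1+\eps$.

For the last assertion, regard $X$ as a closed subspace of $C$, complemented if this is possible. Given two subspaces of $C$ of the same finite dimension, some automorphism of $C$ maps one onto the other: take a suitable automorphism of their sum, and extend it by the identity on a closed complement. So we may assume that $E\subset X$. Then $T(X)$ is an admissible copy of $X$ containing $E$. If $X$ is complemented in $C$, then $T(X)$ is complemented in $T(C)$, and hence in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $E_1\ne\{0\}$, by discarding initial terms or, if $E=\{0\}$, by passing to an admissible line. Let $\Gamma$ be given by Proposition~\ref{prop:main}.

Let $(p_n)$ list the polynomials with rational coefficients, each infinitely often, and let $e_n$ be the unit vectors of $\ell_\infty$. Choose a linear map $\Pi$, not necessarily continuous, from $\ell_\infty$ into the polynomials such that $\Pi(e_n/n)=p_n$. Put
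\[
F=E+(\Gamma+\Pi)(\ell_\infty).
\]
For $h\in E$ and $a\ne0$, Proposition~\ref{prop:main} and \eqref{eq:neutral} give $h+\Gamma a+\Pi a\in\A$. In particular, this function is nonzero. Hence $F$ is admissible and $\dim(F/E)=\dim\ell_\infty=\cc$. Finally, $\dist(p_n,F)\le\|\Gamma(e_n/n)\|\le1/n$, so $F$ is dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:C} with $E=\{0\}$ gives a dense admissible subspace $F$ of dimension $\cc$. So admissible subspaces of every dimension $\alpha\le\cc$ exist. Theorem~\ref{thm:B} gives $(\alpha,\cc)$-spaceability for finite $\alpha$. An admissible subspace of dimension at most $\aleph_0$ is an increasing union of finite-dimensional ones, so Theorem~\ref{thm:C} gives $(\alpha,\cc)$-dense-lineability for $\alpha\le\aleph_0$.

For infinite $\alpha$ we argue as in \cite{PR}. Since $C$ is separable, $F$ has a subspace of dimension $\alpha$ that is dense in $C$. The only closed subspace containing it is $C$, which is not admissible.
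\end{proof}

\end{document}
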